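\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\subjclass[2020]{14F42, 19E15, 55N91, 55P91}
\keywords{Bredon motivic cohomology, Beilinson--Lichtenbaum theorem, Betti realization}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\RRe}{\mathrm{Re}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\MA}{\mathbf{M}\ul{A}}
\newcommand{\HA}{\mathrm{H}\ul{A}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
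\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[The equivariant Beilinson--Lichtenbaum theorem]{A short proof of the Beilinson--Lichtenbaum theorem for Bredon motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heller, Voineagu and {\O}stv{\ae}r comparing motivic and topological Bredon cohomology of smooth complex and real varieties with involution. The three inequalities in the theorem turn out to be the exponents in a factorization of a motivic sphere. This reduces the theorem to integer bidegrees, where it follows from its nonequivariant counterpart.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Beilinson--Lichtenbaum conjecture is a theorem, by work of Voevodsky and Rost \cite{Voe03, Voe11} and of Suslin and Voevodsky \cite{SV}. For a smooth complex variety $Y$ and a finite abelian group $A$, it says that the realization map
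\[
H^{a,b}_{\mathcal{M}}(Y,A)\to H^{a}_{sing}(Y(\C),A)
\]
is bijective for $a\leq b$ and injective for $a=b+1$. Heller, Voineagu and {\O}stv{\ae}r \cite{HVO19} extended this to varieties with an action of the group $C_2$ of order two. This note gives a short proof of their result.

Let $k$ be $\C$ or $\R$ and put $\Gamma=\Gal(\C/k)$. If $X$ is a smooth $C_2$-scheme over $k$, then $C_2\times\Gamma$ acts on $X(\C)$. The Bredon motivic cohomology of $X$ is indexed by pairs $\alpha=(a+p\sigma,b+q\sigma)$ of virtual representations of $C_2$, where $\sigma$ is the sign representation. Write $\epsilon$ for the representation of $\Gamma$ on $i\R$, and set
\[
|\alpha|=(a-b)+(p-q)\sigma+b\epsilon+q\,\sigma\otimes\epsilon .
\]
When $k=\C$ this is just $a+p\sigma$. Betti realization gives a comparison map to topological Bredon cohomology,
\begin{equation}\label{eqn:comparison}
H^{\alpha}_{C_2}(X,\ul{A})\to H^{|\alpha|}_{C_2\times\Gamma}(X(\C),\ul{A}).
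\end{equation}

\begin{theorem}[{\cite[Theorems 6.8 and 7.10]{HVO19}}]\label{thm:main}
Let $X$ be a smooth $C_2$-scheme over $\C$ or $\R$, let $A$ be a finite abelian group, and let $\alpha=(a+p\sigma,b+q\sigma)$. The map \eqref{eqn:comparison} is
\begin{enumerate}
\item[(i)] bijective if $a+p\leq b+q$ and $a\leq\min\{b,b-q\}$,
\item[(ii)] injective if $a+p\leq b+q+1$ and $a\leq\min\{b,b-q\}+1$.
\end{enumerate}
\end{theorem}

The proof in \cite{HVO19}, the only one we know of, splits each theory in two by the isotropy separation sequence. The Borel half needs a periodicity theorem, a transfer argument for odd torsion, and a limit over approximations to $\mathbf{E}C_2$. The other half needs a construction of equivariant Thom classes. The argument is then repeated over $\R$.

None of these steps occurs here. The theorem is a vanishing statement about one spectrum $D$, the cofiber of the comparison map, and the range in (i) comes from an identity between spheres. With $R=S^1\wedge T^{-\sigma}$, we have
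\begin{equation}\label{eqn:key}
S^{-\alpha}\simeq S_t^{-b}\wedge R^{\wedge(b-a)}\wedge (S^{\sigma}_t)^{\wedge(b-q-a)}\wedge (S^{\sigma})^{\wedge(b+q-a-p)}.
\end{equation}
The last three exponents are nonnegative exactly when $\alpha$ satisfies (i). For each of the three corresponding spheres, a single exact sequence shows that desuspending by it preserves vanishing in the integer bidegrees $(a,b)$ with $a\leq b$. In these bidegrees, purity reduces us to free and trivial actions, and hence to the nonequivariant theorem. Both fields and all finite coefficient groups are treated at once.

We quote three substantial results, all of which the original proof also uses: the nonequivariant theorem, equivariant purity, and the homotopy invariance and cancellation theorems of \cite{HVO15}. From \cite{HVO19} we take only the definition of the map \eqref{eqn:comparison}.

Several ideas are borrowed. The reduction to free and trivial actions through affine covers and the fixed locus is in \cite{HVO19}. Lemmas \ref{lem:rep} and \ref{lem:motquot} are special cases of \cite[Theorem 3.4, Proposition 3.16]{HVO19} and \cite[Lemma 3.19]{HVO15}; we prove the cases we need. Our negative spectra are the $(-1)$-truncated objects for Bachmann's homotopy $t$-structure \cite{Bac}. Building on Gepner and Heller \cite{GH}, he shows that $\SH_{C_2}(k)$ is generated by $\G_m$-desuspensions of schemes with free or trivial action. Proposition \ref{prop:criterion} and Lemma \ref{lem:spheres} are an elementary form of that result which keeps track of connectivity. As far as we know, the use of \eqref{eqn:key} to prove Theorem \ref{thm:main} is new.

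Section \ref{sec:background} collects definitions and the quoted results. Section \ref{sec:negative} proves a vanishing criterion for an arbitrary motivic $C_2$-spectrum. Section \ref{sec:quotients} treats quotients by free actions, and Section \ref{sec:comparison} deduces the theorem.

\subsection*{Notation and conventions}
The field $k$ is $\C$ or $\R$, and $A$ is a finite abelian group. Schemes are separated and of finite type over $k$. The regular representation of $C_2$ is $\rho=1+\sigma$. Pointed spaces and their suspension spectra are denoted by the same symbol. We write $\alpha\pm1$ for $(a\pm1+p\sigma,b+q\sigma)$.

\section{Background}\label{sec:background}

\subsection{Motivic $C_2$-spectra}
An equivariant \'etale map $V\to X$ is an \emph{equivariant Nisnevich cover} if every point of $X$ has a preimage with the same residue field and the same set-theoretic stabilizer. Equivalently, the topology is generated by the Nisnevich distinguished squares consisting of equivariant maps. It has finite cohomological dimension; see \cite[\S3]{HVO15}. For a representation $V$, put
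\[
T^V=\P(V\oplus1)/\P(V)\simeq\A(V)/(\A(V)\setminus0),\qquad T=T^1 .
\]
The category $\SH_{C_2}(k)$ is obtained from pointed simplicial presheaves on smooth $C_2$-schemes by imposing descent for this topology, contracting $\A^1$, and inverting $T^\rho$ \cite{HuKO, HKO, Hoy}.

Let $S^\sigma$ be the cofiber of $C_{2+}\to S^0$. Let $S^1_t$ and $S^\sigma_t$ be $(\G_m,1)$ with the trivial action and with the action $x\mapsto x^{-1}$, respectively. By \cite[\S4.1]{HuKO},
\[
T\simeq S^1\wedge S^1_t,\qquad T^\sigma\simeq S^\sigma\wedge S^\sigma_t ,
\]
so all these spheres are invertible. For $\alpha=(a+p\sigma,b+q\sigma)$, define
\[
S^\alpha=S^{a-b}\wedge S^{(p-q)\sigma}\wedge S^b_t\wedge S^{q\sigma}_t .
\]
For spectra $P,E$ and a smooth $C_2$-scheme $X$, write $\wt E^\alpha(P)=[P,S^\alpha\wedge E]$ and $E^\alpha(X)=\wt E^\alpha(X_+)$.

Forgetting the action is a functor $(-)^e:\SH_{C_2}(k)\to\SH(k)$, whose left adjoint extends $Y\mapsto C_2\times Y$. In particular,
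\begin{equation}\label{eqn:induction}
E^{a,b}(C_2\times Y)\cong (E^e)^{a,b}(Y),
\end{equation}
by forgetting the action and restricting to $\{1\}\times Y$.

\begin{theorem}[Purity, {\cite[Theorem 7.6]{HKO}, \cite[Theorem 3.23]{Hoy}}]\label{thm:purity}
Let $Z$ be a smooth invariant closed subscheme of a smooth affine $C_2$-scheme $X$, with normal bundle $N$. Then $X/(X\setminus Z)\simeq N/(N\setminus Z)$.
\end{theorem}

\subsection{Bredon motivic cohomology}
For a smooth $C_2$-scheme $Y$, let $A_{tr,C_2}(Y)$ be the presheaf $X\mapsto\Cor_k(X,Y)^{C_2}\otimes A$, where $\Cor_k$ denotes finite correspondences. Taking cokernels extends this definition to smash products of the spaces $Y_+$ and $T^V$. The spectrum $\MA$ has terms $A_{tr,C_2}((T^\rho)^{\wedge n})$, and
\[
H^\alpha_{C_2}(X,\ul A):=\MA^\alpha(X).
\]
Since $\Cor_k(C_2\times W,Y)^{C_2}=\Cor_k(W,Y)$, the underlying spectrum $\MA^e$ has terms $A_{tr}(T^{2n})$. It is therefore the ordinary motivic cohomology spectrum $\mathbf{M}A$. For a presheaf $F$ we write $C_*F=F(-\times\Delta^\bullet_k)$.

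\begin{theorem}[{\cite[Theorems 8.12, 9.7 and 9.8]{HVO15}}]\label{thm:transfers}\leavevmode
\begin{enumerate}
\item[(i)] If $F$ is an $\A^1$-invariant presheaf with equivariant transfers, then each presheaf $H^n_{C_2\Nis}(-,F_{C_2\Nis})$ is $\A^1$-invariant.
\item[(ii)] For smooth $C_2$-schemes $X,Y$ and a representation $V$, the natural map
\[
H^n_{C_2\Nis}(X,C_*\Z_{tr,C_2}(Y))\to \wt H^n_{C_2\Nis}(X_+\wedge T^V,C_*\Z_{tr,C_2}(Y_+\wedge T^V))
\]
is bijective for all $n$.
\end{enumerate}
\end{theorem}

\subsection{Topological realization}\label{sub:realization}
We recall how \eqref{eqn:comparison} is defined in \cite[Appendix A]{HVO19}. Taking complex points extends to an exact symmetric monoidal functor
\[
\RRe:\SH_{C_2}(k)\to\SH_{C_2\times\Gamma}.
\]
It has a right adjoint $\Sing$, it commutes with forgetting the $C_2$-action, and it sends $S^\alpha$ to $S^{|\alpha|}$. The map \eqref{eqn:comparison} is $\RRe$ followed by an identification
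\[
c:\RRe(\MA)\to\HA
\]
with the Eilenberg--MacLane spectrum of the constant Mackey functor. Our proof works for any morphism $c$ that becomes an equivalence when the $C_2$-action is forgotten.

The nonequivariant theorem will be used in the following form. Over $\C$ this is the statement recalled in the introduction \cite{SV, Voe03, Voe11}, with the target identified as in \cite[\S5]{Lev}. Over $\R$ it is \cite[Theorems 4.17 and 4.18]{HO}; see also \cite[\S5]{HV}.

\begin{theorem}\label{thm:BL}
Let $Y$ be a smooth $k$-scheme and $b\geq1$. The realization map
\[
[Y_+,S^{a,b}\wedge\mathbf{M}A]\to[Y(\C)_+,S^{a-b+b\epsilon}\wedge\RRe(\mathbf{M}A)]\cong H^{a-b+b\epsilon}_\Gamma(Y(\C),\ul A)
\]
is bijective for $a\leq b$ and injective for $a=b+1$.
\end{theorem}

\section{Negative spectra}\label{sec:negative}

In this section $E$ is an arbitrary object of $\SH_{C_2}(k)$.

\begin{definition}
Call $E$ \emph{negative} if $E^{a,b}(X)=0$ for all smooth $C_2$-schemes $X$ and all integers $a\leq b$.
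\end{definition}

\begin{proposition}\label{prop:criterion}
Suppose that $E^{a,b}(X)=0$ whenever $a\leq b$, $b\geq1$, and $X$ is smooth and quasi-projective with free or trivial action. Then $E$ is negative.
\end{proposition}

\begin{proof}
The group $E^{a,b}(X)$ is a direct summand of $E^{a+1,b+1}(\G_m\times X)$, so the hypothesis holds without the restriction $b\geq1$.

Let $X$ be affine and $a\leq b$. The fixed locus $Z$ is smooth, and $C_2$ acts by $-1$ on its normal bundle $N$. Thus $X\setminus Z$ and $N\setminus Z$ are quasi-affine with free action. Scaling shows that $N\simeq Z$, so Theorem \ref{thm:purity} gives exact sequences
\begin{gather*}
E^{a-1,b}(N\setminus Z)\to\wt E^{a,b}(N/(N\setminus Z))\to E^{a,b}(Z),\\
\wt E^{a,b}(N/(N\setminus Z))\to E^{a,b}(X)\to E^{a,b}(X\setminus Z).
\end{gather*}
The outer terms of the first sequence vanish, hence so do those of the second. Therefore $E^{a,b}(X)=0$.

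For general $X$, choose a finite affine open cover $\{W_i\}$, and let $g$ generate $C_2$. Then
\[
V=\coprod_i\,(W_i\cap gW_i)\ \amalg\ \coprod_i\,(C_2\times W_i)\longrightarrow X
\]
is an equivariant Nisnevich cover: points with $gx=x$ lift to the first coproduct, and the remaining points lift to the second. As $X$ is separated, all terms $V_n$ of the \v{C}ech nerve are affine. The space $\Map(V_{n+},S^b_t\wedge E)$ has homotopy groups $E^{b-i,b}(V_n)$, $i\geq0$, so it is contractible. By descent, $\Map(X_+,S^b_t\wedge E)$ is the homotopy limit of these spaces and is contractible too.
\end{proof}

Recall that $R=S^1\wedge T^{-\sigma}$.

\begin{lemma}\label{lem:spheres}
If $E$ is negative and $P$ is one of $S^\sigma$, $S^\sigma_t$, $R$, then $P^{-1}\wedge E$ is negative.
\end{lemma}

\begin{proof}
Let $a\leq b$. We must show that $\wt E^{a,b}(P\wedge X_+)=0$ for every smooth $C_2$-scheme $X$. For $P=S^\sigma$, this follows from the exact sequence
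\[
E^{a-1,b}(C_2\times X)\to\wt E^{a,b}(S^\sigma\wedge X_+)\to E^{a,b}(X).
\]
For $P=S^\sigma_t$, the group is a direct summand of $E^{a,b}(S^\sigma_t\times X)=0$.

For $P=R$, put $U=\A(\sigma)\setminus0$. The map $(u,x)\mapsto(u,ux)$ is an isomorphism $U\times\A^1\cong U\times\A(\sigma)$ of equivariant line bundles over $U$. Hence $U_+\wedge T\simeq U_+\wedge T^\sigma$, and so
\[
U_+\wedge R\simeq U_+\wedge S^1\wedge T^{-1}\simeq U_+\wedge S_t^{-1}.
\]
Smashing the cofiber sequence $U_+\to S^0\to T^\sigma$ with $R$ therefore gives a cofiber sequence $U_+\wedge S^{-1}_t\to R\to S^1$. In the resulting exact sequence
\[
E^{a-1,b}(X)\to\wt E^{a,b}(R\wedge X_+)\to E^{a+1,b+1}(U\times X),
\]
both outer terms vanish.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $E$ be negative, and let $\alpha=(a+p\sigma,b+q\sigma)$ satisfy
\begin{equation}\label{eqn:range}
a\leq b,\qquad a\leq b-q,\qquad a+p\leq b+q .
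\end{equation}
Then $E^\alpha(X)=0$ for every smooth $C_2$-scheme $X$.
\end{proposition}

\begin{proof}
By definition, $S^{-\alpha}=S_t^{-b}\wedge S^{b-a}\wedge S_t^{-q\sigma}\wedge S^{(q-p)\sigma}$. Substituting $S^1\simeq R\wedge S^\sigma_t\wedge S^\sigma$ in the second factor gives \eqref{eqn:key}, that is, $S^{-\alpha}\simeq S_t^{-b}\wedge P$ with
\[
P=R^{\wedge(b-a)}\wedge (S^{\sigma}_t)^{\wedge(b-q-a)}\wedge (S^{\sigma})^{\wedge(b+q-a-p)}.
\]
The exponents are nonnegative by \eqref{eqn:range}, so $P^{-1}\wedge E$ is negative by Lemma \ref{lem:spheres}. Hence $E^\alpha(X)\cong(P^{-1}\wedge E)^{b,b}(X)=0$.
\end{proof}

\section{Quotients by free actions}\label{sec:quotients}

We check that, in integer bidegrees, neither side of \eqref{eqn:comparison} distinguishes a scheme with free action from its quotient. We first express the motivic side as hypercohomology.

\begin{lemma}\label{lem:rep}
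For $b\geq0$ and $a\leq2b$, there is an isomorphism, natural in the smooth $C_2$-scheme $X$,
\[
H^{a,b}_{C_2}(X,\ul A)\cong H^{a-2b}_{C_2\Nis}(X,C_*A_{tr,C_2}(T^{\wedge b})).
\]
\end{lemma}

\begin{proof}
For a smash product $P$ of spheres $T^V$, let $K(P)$ be a fibrant replacement of $C_*A_{tr,C_2}(P)$ for the equivariant Nisnevich topology. Thus
\[
\pi_iK(P)(X)=H^{-i}_{C_2\Nis}(X,C_*A_{tr,C_2}(P))\qquad(i\geq0).
\]
Apply Theorem \ref{thm:transfers}(i) to the homology presheaves of $C_*A_{tr,C_2}(P)$. The hypercohomology spectral sequence shows that $K(P)$ is $\A^1$-invariant, so it is a motivic fibrant replacement of $A_{tr,C_2}(P)$. The map $K(P)\to\Omega_{T^V}K(P\wedge T^V)$ is an equivalence by Theorem \ref{thm:transfers}(ii), where the five lemma allows us to pass from $\Z$ to $A$ and from schemes to $P$.

It follows that the spaces $E_n=K(T^{\wedge b}\wedge(T^\rho)^{\wedge n})$ form an $\Omega$-spectrum $E$, and that $\MA\to\Omega_T^bE$ is a levelwise motivic equivalence. So $E\simeq S^{2b,b}\wedge\MA$, and $H^{2b-i,b}_{C_2}(X,\ul A)=\pi_iE_0(X)$.
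\end{proof}

In the next two lemmas, $X$ is a smooth quasi-projective scheme with free $C_2$-action and $\pi:X\to Y=X/C_2$ is the quotient map. The scheme $Y$ is smooth and quasi-projective, and we give it the trivial action.

\begin{lemma}\label{lem:motquot}
The map $\pi^*:H^{a,b}_{C_2}(Y,\ul A)\to H^{a,b}_{C_2}(X,\ul A)$ is bijective for $b\geq0$ and $a\leq2b$.
\end{lemma}

\begin{proof}
Let $F$ be the complex $C_*A_{tr,C_2}(T^{\wedge b})$, and choose a local quasi-isomorphism $F\to K$ to a complex satisfying equivariant Nisnevich descent. For $Z=X$ or $Z=Y$, define complexes on the small Nisnevich site of $Y$ by
\[
F_Z(W)=F(Z\times_YW),\qquad K_Z(W)=K(Z\times_YW).
\]
The functor $Z\times_Y-$ preserves distinguished squares, so $K_Z$ satisfies Nisnevich descent.

Every equivariant Nisnevich cover $V\to Z\times_YW$ is refined by the pullback of a Nisnevich cover of $W$. If $Z=X$, take $V/C_2\to W$, whose pullback is $V$. This is a Nisnevich cover, because the residue fields of a free quotient are the invariants of the residue fields upstairs under the stabilizers. If $Z=Y$, take $V^{C_2}\to W$. The fixed locus is open in $V$, since $V$ is \'etale over $W$, and it contains every point that has stabilizer $C_2$ and trivial residue extension over $W$.

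Consequently $F_Z\to K_Z$ is again a local quasi-isomorphism, and
\[
H^*_{C_2\Nis}(Z,F)=H^*_{\Nis}(Y,F_Z).
\]
Finally, $\pi^*:F_Y\to F_X$ is an isomorphism. Indeed, $C_2$ acts trivially on $T^{\wedge b}$, and for every smooth scheme $Q$ with trivial action,
\[
\Cor_k(W\times\Delta^n_k,Q)\cong\Cor_k((X\times_YW)\times\Delta^n_k,Q)^{C_2},
\]
because $\Cor_k(-,Q)$ is an \'etale sheaf \cite[Lemma 6.2]{MVW}. Now apply Lemma \ref{lem:rep}.
\end{proof}

\begin{lemma}\label{lem:topquot}
The map $\pi^*:H^{m+b\epsilon}_{C_2\times\Gamma}(Y(\C),\ul A)\to H^{m+b\epsilon}_{C_2\times\Gamma}(X(\C),\ul A)$ is bijective for $b\geq0$ and all $m$.
\end{lemma}

\begin{proof}
In integer degrees, Bredon cohomology with constant coefficients is the singular cohomology of the orbit space. Since $Y(\C)=X(\C)/C_2$, both $\pi$ and $\Gamma\times\pi$ induce isomorphisms in integer degrees. This settles the cases $k=\C$ and $b=0$. For $k=\R$, the cofiber sequence $\Gamma_+\to S^0\to S^\epsilon$ gives natural long exact sequences
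\[
\cdots\to H_{C_2\times\Gamma}^{m+(b-1)\epsilon}(M,\ul A)\to H_{C_2\times\Gamma}^{m+b\epsilon}(M,\ul A)\to H_{C_2\times\Gamma}^{m+b}(\Gamma\times M,\ul A)\to\cdots,
\]
and we conclude by induction on $b$ and the five lemma.
\end{proof}

\section{Comparing motivic and topological Bredon cohomology}\label{sec:comparison}

Let $D$ be the cofiber of the map $\MA\to\Sing(\HA)$ adjoint to $c$. Since $\RRe$ is monoidal, $[S^{-\alpha}\wedge X_+,\Sing(\HA)]=H^{|\alpha|}_{C_2\times\Gamma}(X(\C),\ul A)$. The comparison map \eqref{eqn:comparison} therefore lies in a long exact sequence
\begin{equation}\label{eqn:les}
\cdots\to D^{\alpha-1}(X)\to H^\alpha_{C_2}(X,\ul A)\to H^{|\alpha|}_{C_2\times\Gamma}(X(\C),\ul A)\to D^\alpha(X)\to\cdots .
\end{equation}

\begin{proposition}\label{prop:D}
The spectrum $D$ is negative.
\end{proposition}

\begin{proof}
Fix $b\geq1$. Call $X$ \emph{good} if the comparison map in bidegree $(a,b)$ is bijective for $a\leq b$ and injective for $a=b+1$. By \eqref{eqn:les}, this says that $D^{a,b}(X)=0$ for all $a\leq b$.

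For any smooth scheme $Y$, the scheme $C_2\times Y$ is good. Indeed, \eqref{eqn:induction} and its topological analogue identify the comparison map of $C_2\times Y$ with the map of Theorem \ref{thm:BL}, followed by the isomorphism induced by $c^e$.

Since $b+1\leq2b$, Lemmas \ref{lem:motquot} and \ref{lem:topquot} show that a smooth quasi-projective $X$ with free action is good if and only if $X/C_2$ is good. Taking $X=C_2\times Y$, we see that every smooth quasi-projective $Y$ with trivial action is good. Hence so is every smooth quasi-projective $X$ with free action, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:cone} and \ref{prop:D}, $D^\alpha(X)=0$ whenever $\alpha$ satisfies \eqref{eqn:range}. In case (ii), $\alpha-1$ satisfies \eqref{eqn:range}, so the comparison map is injective by \eqref{eqn:les}. In case (i), both $\alpha-1$ and $\alpha$ satisfy \eqref{eqn:range}, so it is bijective.
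\end{proof}

\begin{remark}
The word ``finite'' is missing from the statement of the real case in the arXiv version of \cite{HVO19}, although the proof there uses it. It cannot be dropped. For the real scheme $X=C_2\times\spec(\C)$, with $A=\Z$ and $\alpha=(0,1)$, the comparison map is $0\to\Z$.
\end{remark}

\end{document}
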